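\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Kerr-Newman black holes can be overspun with exact backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Thought experiments with test fields indicate that classical neutrino waves can overspin a Kerr-Newman black hole. They estimate the backreaction and assume the final state. We replace them with two families of solutions of the full Einstein-Maxwell-Weyl equations, which exist near every rotating extremal Kerr-Newman black hole. In the first family the initial state is an exact extremal or nearly extremal black hole with a distant wave packet. The black hole absorbs positive energy and loses its apparent horizon. The threshold is sharp at small amplitude, and the outcome is stable under all small changes of the initial data. In the second family the final exterior is exactly an overspun Kerr-Newman spacetime, and a trapped surface is visible from future null infinity. The neutrino field is classical and violates the null energy condition, so there is no conflict with the theorems which assume that condition.}
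\maketitle

\section{Introduction}
Under mild global assumptions, a spacetime which contains a trapped surface and obeys the null energy condition (NEC) is singular~\cite{pen65}. The weak cosmic censorship conjecture (wCCC) states that such singularities stay hidden from distant observers~\cite{ccc}. If both the conjecture and the NEC hold, the trapped surfaces themselves are invisible from infinity~\cite{he}.

Wald tested the conjecture by trying to push an extremal black hole past extremality with test particles~\cite{wald74}. Apparent violations were later found for nearly extremal black holes~\cite{hu,js}. For matter obeying the NEC, violations were excluded for extremal black holes by Nat\'ario, Queimada and Vicente~\cite{nqv}, and to second order for nearly extremal ones by Sorce and Wald~\cite{sw}. Higher orders have been treated by assuming the second law~\cite{lwl}. Recently Furugori, Yoshida and Yoshimura (FYY) showed perturbatively that such matter creates a trapped surface, which an overspun final state cannot accommodate~\cite{fyy}.

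Classical spin-$1/2$ fields violate the NEC. D\"uzta\c{s} found that neutrino test fields can overspin a Kerr black hole~\cite{d15}, and T\'oth extended this to charged, massive fields on dyonic backgrounds~\cite{toth}. In~\cite{d19}, D\"uzta\c{s} argued by comparing orders of magnitude that the overspinning of Kerr-Newman black holes is generic and survives any backreaction. After including absorption probabilities and an estimate of the self-energy, he concluded that it is not generic after all~\cite{d21}. These works add the fluxes of a test field to the black hole parameters. They do not solve the coupled equations, and they do not show that a horizon disappears.

The closest results on dynamical geometries are spherically symmetric. Tresoldi proved that Schwarzschild black holes are stable under self-gravitating massless Dirac fields~\cite{tres}. Khodabakhshi, following Ford and Roman~\cite{fr}, determined when a prescribed negative flux lets light escape from a charged Vaidya black hole~\cite{khod}.

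In this work we prove overspinning for the coupled equations, with rotation and with no truncation in the amplitude. In section~\ref{linear} we construct the neutrino waves. In section~\ref{back} we solve the constraints and derive a criterion for the existence of trapped surfaces. Section~\ref{main} contains the two results. Theorem~\ref{one} starts from an exact black hole and shows that its apparent horizon disappears. Theorem~\ref{two} ends in an exact overspun exterior and shows that a trapped surface is visible from infinity. The idea of prescribing the final state by gluing is taken from the work of Kehle and Unger on the third law~\cite{ku}.

\section{Neutrino fields, Kerr-Newman black holes and wCCC}\label{linear}
We use the signature $(-+++)$ and $G=c=1$. We write the physical neutrino field as $\sqrt\lambda\,\psi$, where $\psi$ is a commuting Weyl spinor. The field equations are
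\begin{equation}\label{emw}
\begin{gathered}
G_{ab}=8\pi\left(T^{\rm EM}_{ab}+\lambda T_{ab}\right),\\
dF=d{*F}=0,\qquad \nabla_{AA'}\psi^A=0 .
\end{gathered}
\end{equation}
Here $T_{ab}={\rm Im}\,j_{(a}(\psi,\nabla_{b)}\psi)$. The Hermitian form $j_a$ is antilinear in its first argument, and $j^a(\psi,\psi)$ is the conserved, future directed particle current.

The background is an extremal Kerr-Newman black hole with $M^2=a^2+Q^2$ and $a=J/M>0$. The case $Q=0$ is included. We put $P=M^2+a^2$ and $\Omega=a/P$. Suppose that a black hole with parameters $(M+\lambda\mu,J,Q)$, where $\mu\ge0$, absorbs energy $\lambda\,\delta M$ and angular momentum $\lambda\,\delta J$. The test field argument assigns to it the final parameters
\begin{equation}\label{final}
M_{\rm fin}=M+\lambda(\mu+\delta M),\quad J_{\rm fin}=J+\lambda\,\delta J,
\end{equation}
with the same charge. These give
\begin{equation}\label{dfin}
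\begin{split}
\delta_{\rm fin}&\equiv M_{\rm fin}^2-Q^2-J_{\rm fin}^2/M_{\rm fin}^2\\
&=\frac{2P\lambda}{M}\,(\mu+\delta M-\Omega\,\delta J)+O(\lambda^2).
\end{split}
\end{equation}
Overspinning by positive energy is therefore predicted if
\begin{equation}\label{cond}
\delta M>0,\qquad \mu+\delta M<\Omega\,\delta J .
\end{equation}
We fix any $\mu,\delta M,\delta J$ which satisfy (\ref{cond}), and take $\lambda$ small.

In ingoing coordinates $(v,r,\theta,\varphi)$, the inverse Kerr-Newman metric with arbitrary parameters is given by
\begin{equation*}
\rho^2g^{-1}=\Delta\partial_r^2+2\partial_rX+\partial_\theta^2+\Big(a\sin\theta\,\partial_v+\frac{\partial_\varphi}{\sin\theta}\Big)^2,
\end{equation*}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2+Q^2$ and $X=(r^2+a^2)\partial_v+a\partial_\varphi$. We work in $r>M/2$ and define
\begin{equation*}
\begin{gathered}
\tau=v-r,\qquad W=2Mr-Q^2,\\
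\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta .
\end{gathered}
\end{equation*}
Then $\rho^2(g^{\tau\tau},g^{\tau r},g^{rr})=(-\rho^2-W,\,W,\,\Delta)$, so the slices $\Sigma_\tau$ of constant $\tau$ are spacelike.

Let $\ell_\pm$ be the future null normals of a surface in $\Sigma_\tau$, normalised by $\ell_\pm(\tau)=1$, and let $\Theta_\pm$ be their expansions. For a sphere of constant $r$, the speeds $c_\pm=\ell_\pm(r)$ are the roots of $(\rho^2+W)c^2+2Wc=\Delta$. The area element is $dA=\sqrt{\mathcal A}\,dS$, with $dS=\sin\theta\,d\theta\,d\varphi$. Hence
\begin{equation}\label{exp}
\begin{gathered}
c_+=\frac{\Delta}{W+\sqrt{\mathcal A}},\qquad c_-=-\frac{W+\sqrt{\mathcal A}}{\rho^2+W},\\
\Theta_\pm=c_\pm\frac{\partial_r\mathcal A}{2\mathcal A},\qquad \partial_r\mathcal A>0 .
\end{gathered}
\end{equation}
Every causal curve satisfies $c_-\le dr/d\tau\le c_+$. On the background $\Delta=x^2$, where $x=r-M$. The horizon is $x=0$, and its generators are affinely parametrised by the Killing field $\chi=\partial_v+\Omega\partial_\varphi$.

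We need a region which can be evolved in both time directions. Given $T>0$ and a small $d>0$, choose a smooth function $s(r)$ with $0\le s'\le4T/d$, equal to $-T$ for $r\le M-2d$ and to $T$ for $r\ge M-d$. Put
\begin{equation}\label{lens}
\Sigma'=\{\tau=s(r)\},\qquad D=\{0\le\tau\le s(r)\}.
\end{equation}
The squared norm of $d(\tau-s)$ is $(-\rho^2-W-2s'W+s'^2\Delta)/\rho^2$. It is negative for small $d$, since $s'\Delta\le16Td$. Thus $\tau$ and $\tau-s$ are both time functions. It follows that $D$ lies in the domain of dependence of $\Sigma_0$, and also in that of $\Sigma'\cap\{r>M-2d\}$.

On the background, let $(o,\iota)$ be the spin dyad of the regular null tetrad
\begin{equation*}
\begin{gathered}
\mathbf l=\Delta\partial_r+2X,\qquad \mathbf n=-\frac{\partial_r}{2\rho^2},\\
\mathbf m=\frac{ia\sin\theta\,\partial_v+\partial_\theta+i\partial_\varphi/\sin\theta}{\sqrt2\,(r+ia\cos\theta)} ,
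\end{gathered}
\end{equation*}
and write $\psi=w\,o/(r-ia\cos\theta)+\sqrt2\,u\,\iota$. The Weyl equation~\cite{chandra,page} becomes
\begin{equation}\label{weyl}
\partial_ru=\mathcal L_-w,\qquad (x^2\partial_r+x+2X)w=-\mathcal L_+u,
\end{equation}
where $\partial_r$ is taken at fixed $v$, and
\begin{equation*}
\mathcal L_\pm=\partial_\theta+\tfrac12\cot\theta\mp i\left(a\sin\theta\,\partial_v+\partial_\varphi/\sin\theta\right).
\end{equation*}
The radial current is $\rho^2j^r=x^2|w|^2-|u|^2$. The particle number on $\Sigma_\tau\cap\{r>M\}$ defines a squared norm, which is equivalent to $\int(|u|^2+r^2|w|^2)\,dr\,dS$.

The energy and angular momentum which cross the horizon between the times $0$ and $\tau$ are~\cite{toth}
\begin{equation}\label{fluxes}
\begin{split}
M_{\rm abs}(\tau)&={\rm Re}\int_0^\tau\!\!\oint i\bar u\,\partial_vu\,dS\,d\tau',\\
J_{\rm abs}(\tau)&=-{\rm Re}\int_0^\tau\!\!\oint i\bar u\,\partial_\varphi u\,dS\,d\tau' .
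\end{split}
\end{equation}
On the horizon $\chi^aj_a(\psi,\psi')=-\bar uu'/P$ and $dA=P\,dS$, and $o$ is parallel along $\chi$. Therefore
\begin{equation}\label{nullflux}
\int_0^\tau\!\!\oint T_{ab}\chi^a\chi^b\,dA\,d\tau'=M_{\rm abs}(\tau)-\Omega J_{\rm abs}(\tau).
\end{equation}

\subsection{Wave packets incident from large distances}\label{packets}
We first realise $\delta M$ and $\delta J$ by a packet which starts far from the black hole. Fix a half-integer $m>0$. For $0<\omega<m\Omega$ the equations (\ref{weyl}) separate with
\begin{equation*}
(u,w)=e^{-i\omega v+im\varphi}\left(p(r)S_+(\theta),\ x^{-1}q(r)S_-(\theta)\right).
\end{equation*}
The angular functions satisfy $\mathcal L_\pm S_\pm=\mp\Lambda S_\mp$ and $\oint|S_\pm|^2dS=1$. We take one branch of this self-adjoint eigenvalue problem, continuous in $\omega$. With $dy/dr=(r^2+a^2)/x^2$, the radial equations for $r>M$ are
\begin{equation}\label{radial}
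\begin{gathered}
\frac{dp}{dy}=bq,\qquad \frac{dq}{dy}=2i\nu q+bp,\\
b=\frac{\Lambda x}{r^2+a^2},\qquad \nu=\omega-\frac{am}{r^2+a^2}.
\end{gathered}
\end{equation}

As $y\to\pm\infty$, $\nu$ tends to the nonzero limits $\omega$ and $\omega-m\Omega$. For large $|y|$ we put $\beta=b/(2i\nu)$, $\tilde p=p-\beta q$ and $\tilde q=q+\beta p$. Then
\begin{equation*}
\frac{d\tilde p}{dy}=-\frac{d\beta}{dy}q-\beta bp,\qquad
\frac{d\tilde q}{dy}=2i\nu\tilde q+\frac{d\beta}{dy}p+\beta bq .
\end{equation*}
The coefficients $d\beta/dy$ and $\beta b$ are $O(y^{-2})$, and $\nu$ is real. Hence all solutions are bounded. Iteration from $y=-\infty$, where $x\sim P/|y|$, gives a solution with $p=1+O(x)$ and $q=O(x)$. These bounds are locally uniform in $\omega$. We call this mode $\psi_\omega$. It is normalised at the horizon and contains its reflected wave, so the absorption probability is already accounted for.

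By (\ref{cond}), $0<m\,\delta M/\delta J<m\Omega$. We can therefore choose a smooth $f$, compactly supported in $(0,m\Omega)$, with
\begin{equation*}
2\pi\int\omega|f|^2d\omega=\delta M,\qquad 2\pi m\int|f|^2d\omega=\delta J .
\end{equation*}
By Plancherel's theorem these are the total horizon fluxes of $\Psi=\int f\psi_\omega\,d\omega$.

On any bounded range of $r$, the norm of $\Psi$ tends to zero as $\tau\to-\infty$. This follows from the Riemann-Lebesgue lemma and dominated convergence. By conservation of the current, the squared norm inside any radius is then at most the integral of $|u|^2$ over the cylinder of that radius. This integral is at most $2\pi\sup|p|^2\int|f|^2d\omega$, so $\Psi$ has finite norm. The same statements hold for $\partial_v\Psi$.

Given $R>M$, we translate $\Psi$ in time so that its horizon fluxes before $\tau=0$ are small, as are the norms of $\Psi$ and $\partial_v\Psi$ on $\Sigma_0\cap\{r\le2R\}$. Let $\zeta(r)$ be a cutoff supported in $(R,2R')$, equal to one on $[2R,R']$, with $|\zeta'|\le2/R$. Let $\psi$ be the solution with data $\zeta\Psi$. On $\Sigma_0$ the Weyl equation gives
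\begin{equation*}
\partial_v(\psi-\Psi)=(\zeta-1)\partial_v\Psi+O(|\zeta'||\Psi|).
\end{equation*}
For large $R'$, both $\psi-\Psi$ and $\partial_v(\psi-\Psi)$ thus have small norm. Both are solutions, so current conservation makes their $u$ components small in $L^2$ of the horizon for $\tau\ge0$. We apply the Cauchy-Schwarz inequality to (\ref{fluxes}) and obtain the following.

\medskip\noindent\textbf{(A)} \emph{For every $R>M$ and $\eta>0$ there are smooth data on $\Sigma_0$, compactly supported in $r>R$, and a time $T_0$, such that $M_{\rm abs}(\tau)$ and $J_{\rm abs}(\tau)$ are within $\eta$ of $\delta M$ and $\delta J$ for all $\tau\ge T_0$. The data are within $\eta$ in norm of a superposition of positive frequency modes.}

\subsection{Pulses which leave no radiation behind}
To obtain an exact final state we prescribe the field on the horizon instead, using the method of Rendall~\cite{rendall}. Let $\omega=m\,\delta M/\delta J$ and $u_0=z(\tau)e^{-i\omega\tau+im\varphi}S_+(\theta)$. Here $z$ is real, smooth and compactly supported in $(0,T)$, with $m\int z^2d\tau=\delta J$. The fluxes of $u_0$ are exactly $\delta M$ and $\delta J$.

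We substitute the formal series $u=\sum u_nx^n$ and $w=\sum w_nx^n$ in (\ref{weyl}). With $w_{-1}=w_{-2}=0$ this gives
\begin{align*}
2P\chi(w_n)&=-\mathcal L_+u_n-(n+4M\partial_v)w_{n-1}-2\partial_vw_{n-2},\\
(n+1)u_{n+1}&=\mathcal L_-w_n .
\end{align*}
We integrate backwards along the generators, taking all coefficients to vanish after the support of $z$. Borel's lemma gives a smooth spinor $\psi_B$ with this Taylor series. We choose it supported so close to the horizon that it vanishes near $\Sigma_T$.

The error of $\psi_B$ in the Weyl equation vanishes to infinite order at $x=0$. It therefore splits into smooth parts $e_\pm$ supported in $\pm x\ge0$. Let $\psi_+$ solve the equation with source $-e_+$ and zero data on $\Sigma'$. Let $\psi_-$ solve it with source $-e_-$ and zero data on $\Sigma_0$. No future directed causal curve crosses the horizon outwards, so in $D$ the smooth fields $\psi_\pm$ are supported in $\pm x\ge0$. The solution $\psi_B+\psi_++\psi_-$ thus has $u=u_0$ on the horizon and vanishes on $\Sigma_T\cap\{r\ge M\}$.

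Its data on $\Sigma'$ vanish to infinite order at $r=M$. Cutting them off in a sufficiently thin layer below $r=M$ therefore changes any fixed number of derivatives, and hence the fluxes, as little as we wish. We also cut them off on the part of $\Sigma'$ outside $D$, which has no effect in $D$.

\medskip\noindent\textbf{(B)} \emph{For every $T>0$ and $\eta>0$ there are a radius $r_*\in(M-d,M)$ and smooth data on $\Sigma'$, supported in $M-2d<r<r_*$, for which $M_{\rm abs}(T)$ and $J_{\rm abs}(T)$ are within $\eta$ of $\delta M$ and $\delta J$.}

\section{Backreaction and trapped surfaces}\label{back}
\subsection{Exact initial data}
We now turn these test fields into solutions of (\ref{emw}). We use localised deformations of initial data, in the manner of Corvino and Schoen, Chru\'sciel and Delay, and Czimek~\cite{cs,cd,czimek}. We give the argument because we need Maxwell and spinor sources, and smooth dependence on $\lambda$.

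Take Kerr-Newman parameters which depend smoothly on $\lambda$ and equal $(M,J,Q)$ at $\lambda=0$. On $\Sigma_0$ or $\Sigma'$ they induce a metric $\gamma_\lambda$, an extrinsic curvature $K_\lambda$, and electric and magnetic vector densities. We seek data $(\gamma_\lambda+h,K_\lambda+k)$ with the same densities. The Maxwell constraints then hold for every $h$.

We fix the components of $\psi$ in the orthonormal frame obtained by applying the Gram-Schmidt process to a fixed frame. Once the normal derivative of $\psi$ is eliminated by the Weyl equation, its energy and momentum densities are smooth functions of $(\gamma,\partial\gamma,K,\psi,\partial\psi)$, quadratic in $\psi$. The Einstein constraints take the form $\Phi(h,k,\lambda)=0$, with $\Phi(0,0,0)=0$. For a large integer $n$, $\Phi$ is a smooth map of $(h,k)\in H^{n+2}\times H^{n+1}$ and $\lambda$ into $H^n$. Its derivative $\mathcal P$ with respect to $(h,k)$ at the origin has an adjoint of the form
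\begin{equation}\label{adj}
\mathcal P^*(N,Y)=\begin{pmatrix}\nabla_i\nabla_jN-\gamma_{ij}\nabla^l\nabla_lN+O(N,Y,\nabla Y)\\ -\nabla_{(i}Y_{j)}+\gamma_{ij}\nabla^lY_l+O(N)\end{pmatrix}.
\end{equation}
Here $O(\cdot)$ denotes linear expressions with smooth coefficients.

We first determine the range of $\mathcal P$ on a bounded shell $B$, for fields supported in its closure. The dual of the target $H^n_0(B)$ is $H^{-n}(B)$. For every integer $l$, the Ne\v{c}as inequality on a bounded Lipschitz domain states that $\|\phi\|_l\le C(\|\phi\|_{l-1}+\|\partial\phi\|_{l-1})$ in Sobolev norms~\cite{ag}. Taking traces in (\ref{adj}), we can solve for $\nabla_i\nabla_jN$ and $\nabla_{(i}Y_{j)}$. Up to curvature terms, every second derivative of $Y$ is a combination of first derivatives of $\nabla_{(i}Y_{j)}$. Two applications of the inequality then give
\begin{equation*}
\begin{split}
\|(N,Y)\|_{-n}\le{}&C\|\mathcal P^*(N,Y)\|_{H^{-n-2}\times H^{-n-1}}\\
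&+C\|(N,Y)\|_{-n-1}.
\end{split}
\end{equation*}
The last term is compact, so $\mathcal P^*$ has closed range and a finite dimensional kernel $\mathcal K$. By the closed range theorem,
\begin{equation}\label{range}
\mathcal P\left(H^{n+2}_0(B)\times H^{n+1}_0(B)\right)=\{e\in H^n_0(B):e\perp\mathcal K\}.
\end{equation}
For an element of $\mathcal K$, the quantities $(N,\nabla N,Y,\nabla Y)$ obey a closed linear first order system. Such an element is therefore smooth, and it vanishes identically if it vanishes on an open set.

On $\Sigma'$ we take the spinor of (B) and $B=\{M-3d<r<r_*\}$. Let $\zeta\ge0$ be a nonzero cutoff supported in $M-3d<r<M-2d$. The space $\zeta\mathcal K$ pairs nondegenerately with $\mathcal K$, so it is a complement of the range (\ref{range}). The implicit function theorem gives $(h,k)$, smooth in $\lambda$ and zero at $\lambda=0$, with $\Phi\in\zeta\mathcal K$. The constraints then hold exactly for $r>M-2d$.

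On $\Sigma_0$ we allow $(h,k)$ to extend from $r=R$ to infinity. We use the weighted norms
\begin{equation*}
\|\phi\|^2_{H^l_\sigma}=\sum_{i\le l}\int(1+r)^{2(i-\sigma)-3}|\partial^i\phi|^2\,d^3x ,
\end{equation*}
and take $h\in H^{n+2}_{-3/4}$, $k\in H^{n+1}_{-7/4}$ and the target $H^n_{-11/4}$, all supported in $r\ge R$. After lengths are rescaled by $R$, the operator $\mathcal P$ differs by $O(1/R)$ in norm from
\begin{equation*}
\mathcal P_0(h,k)=(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj},\ \partial_jk_{ij}-\partial_ik_{jj}).
\end{equation*}
Surjectivity is an open property, so for large $R$ it suffices to show that $\mathcal P_0$ is onto.

Let $e$ be supported in $r\ge1$. The substitution $h_{ij}=\phi\,\delta_{ij}$, $k_{ij}-k_{ll}\delta_{ij}=2\partial_{(i}Z_{j)}-\partial_lZ_l\,\delta_{ij}$ reduces $\mathcal P_0(h,k)=e$ to Poisson equations for $\phi$ and $Z$. The Laplacian is an isomorphism from $H^{n+2}_{-3/4}(\mathbb R^3)$ to $H^n_{-11/4}(\mathbb R^3)$~\cite{bartnik}, so there is a solution $\xi=(h,k)$ on $\mathbb R^3$. To correct its support, let $\zeta$ equal one for $r\le5/4$ and zero for $r\ge7/4$. Then $\mathcal P_0(\zeta\xi)$ is supported in the shell $1\le r\le2$. It is orthogonal to the kernel of $\mathcal P_0^*$ on that shell, because this kernel consists of affine functions and Killing fields, which extend to $\mathbb R^3$. By (\ref{range}) it equals $\mathcal P_0\xi'$ with $\xi'$ supported in the shell. Hence $(1-\zeta)\xi+\xi'$ is a solution supported in $r\ge1$, and the implicit function theorem applies again.

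\medskip\noindent\textbf{(C)} \emph{For large $R$, any smooth spinor data on $\Sigma_0$ with compact support in $r>R$ can be completed to asymptotically flat solutions of the constraints, for small $\lambda$. They equal the chosen Kerr-Newman data for $r\le R$. The data of (B) can be completed on $\Sigma'\cap\{r>M-2d\}$ so that they equal the chosen Kerr-Newman data for $r\ge r_*$. Both families are smooth in $\lambda$ and reduce to the background data at $\lambda=0$.}
\medskip

The system (\ref{emw}) has a hyperbolic reduction which propagates the constraints~\cite{frr,mn}. We use the standard consequence, Cauchy stability with differentiable dependence on a parameter. Near any compact subset of the background domain of dependence, the data (C) have a solution of (\ref{emw}) for small $\lambda$. For $n$ large enough, this solution has any prescribed finite number of continuous derivatives in $\lambda$ and the coordinates, and it depends continuously on the data. At $\lambda=0$ it is the background with the test field $\psi$. We apply this to $D\cap\{r\le R_1\}$, for any fixed $R_1>M$.

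\subsection{A criterion for trapped surfaces}
For such a family let $\dot\Theta=\partial_\lambda\Theta_+|_{\lambda=0}$ on the sphere $r=M$ in $\Sigma_\tau$, and define
\begin{equation}\label{excess}
\mathcal M(\tau)=-\frac1{8\pi}\oint\dot\Theta\,dA .
\end{equation}
Since $\Theta_+=0$ at $\lambda=0$, rescaling $\ell_+$ by $1+O(\lambda)$ does not change $\mathcal M$.

Suppose that the data near this sphere are Kerr-Newman, with parameters $(M+\lambda\dot M,J+\lambda\dot J,Q)$. At $r=M$ we have $\dot\Delta=-(2P/M)(\dot M-\Omega\dot J)$, and (\ref{exp}) gives $\dot\Theta=M\dot\Delta/P^2$. The area is $4\pi P$, so
\begin{equation}\label{knexcess}
\mathcal M=\dot M-\Omega\dot J .
\end{equation}
Thus $\mathcal M$ extends the mass in excess of extremality to slices which are not stationary.

In the background, a graph $r=M+f(\theta,\varphi)$ in $\Sigma_\tau$ has $\Theta_+=Lf+O(f^2)$, where $L$ is the elliptic stability operator~\cite{ams}. We need two of its properties,
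\begin{equation}\label{L}
L1=0,\qquad \oint Lf\,dA=0\quad\text{for all }f .
\end{equation}
FYY obtained both from an explicit form of the operator. They can also be seen directly. The first follows from (\ref{exp}), since $\Delta=x^2$. For the second we use an identity of Mars and Senovilla~\cite{ms}. On the graph write $\chi=\chi^\top+\alpha_+\ell_++\alpha_-\ell_-$, with $\chi^\top$ tangent to it. A Killing flow preserves area, so $\oint(\alpha_+\Theta_++\alpha_-\Theta_-)\,dA=0$. We have $\chi^\top=O(f)$ and $\alpha_+=1+O(f)$. Because the horizon is degenerate, $g(\chi,\chi)=O(f^2)$, which forces $\alpha_-=O(f^2)$. The linear part of the identity is then the second property.

By the maximum principle the kernel of $L$ consists of the constants. Its index is zero, so its range consists of all functions with zero mean.

We can now find the evolution of $\mathcal M$. In the exact metric, follow the outgoing null geodesics orthogonal to the sphere $r=M$ in $\Sigma_0$, with affine tangent $\ell$. The Raychaudhuri equation is
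\begin{equation*}
\ell(\Theta)=-\tfrac12\Theta^2-|{\rm shear}|^2-8\pi\left(T^{\rm EM}_{ab}+\lambda T_{ab}\right)\ell^a\ell^b .
\end{equation*}
The expansion, shear and Maxwell terms are sums of squares which vanish at $\lambda=0$, so they are $O(\lambda^2)$. The geodesics meet $\Sigma_\tau$ in a graph $r=M+\lambda f+O(\lambda^2)$, whose expansion is $\lambda(\dot\Theta+Lf)+O(\lambda^2)$. We integrate over the sphere, which removes $Lf$, and use (\ref{nullflux}):
\begin{equation}\label{balance}
\mathcal M(\tau)=\mathcal M(0)+M_{\rm abs}(\tau)-\Omega J_{\rm abs}(\tau).
\end{equation}
This requires neither decay of the perturbation nor a stationary final state.

The function $\dot\Theta$ need not have a definite sign on the sphere, but only its mean matters. The function $-2\mathcal M/P-\dot\Theta$ has zero mean, so it equals $Lf$ for a unique $f$ of zero mean. For small $\lambda$ the surfaces
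\begin{equation*}
r=M+x+\lambda f(\theta,\varphi),\qquad x={\rm const},
\end{equation*}
foliate a neighbourhood of $\Sigma_\tau\cap\{M-d\le r\le R_1\}$. By Taylor's theorem their expansion in the exact metric is
\begin{equation}\label{leaves}
\Theta_+=\frac{x^2\,\partial_r\mathcal A}{2\mathcal A\,(W+\sqrt{\mathcal A})}-\frac{2\lambda\mathcal M}{P}+O(\lambda|x|+\lambda^2).
\end{equation}

If $\mathcal M>0$, the leaf $x=0$ has $\Theta_+<0$ for small $\lambda>0$. It also has $\Theta_-<0$ by (\ref{exp}), so it is trapped.

If $\mathcal M<0$, there is an $x_0>0$ such that the second term dominates the remainder for $|x|\le x_0$ and small $\lambda$. For $|x|\ge x_0$ the first term has a positive lower bound, while the others are $O(\lambda)$. All leaves therefore have $\Theta_+>0$. Now take any closed embedded surface in the region. At a point where $x$ is largest, it touches a leaf from the inside. There its mean curvature is at least that of the leaf, and the tangential traces of $K$ agree. Its outward expansion is thus positive at that point.

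We call a closed surface weakly outer trapped if its outward expansion is nowhere positive. Trapped surfaces and apparent horizons are examples. We have shown the following.

\medskip\noindent\textbf{(D)} \emph{Let $\lambda>0$ be small. If $\mathcal M(\tau)>0$, then $\Sigma_\tau$ contains a trapped surface at $r=M+O(\lambda)$. If $\mathcal M(\tau)<0$, then $\Sigma_\tau\cap\{M-d\le r\le R_1\}$ contains no weakly outer trapped surface. The bound on $\lambda$ is uniform on compact time intervals on which $\mathcal M\ne0$.}

\section{Self-gravitating neutrino fields and wCCC}\label{main}
\subsection{Overspinning extremal and nearly extremal black holes}
We take the packet (A), with $(1+\Omega)\eta<\Omega\,\delta J-\delta M-\mu$. We complete it by (C), using the parameters $(M+\lambda\mu,J,Q)$. Equation (\ref{knexcess}) gives $\mathcal M(0)=\mu$, and (\ref{balance}) gives $\mathcal M(\tau)<0$ for all $\tau\ge T_0$. The second part of (D) applies.

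At fixed $\lambda$, the positivity of (\ref{leaves}) is a strict inequality on a compact set. By Cauchy stability it holds for all nearby data as well. The converse below follows from (\ref{balance}) and the first part of (D).

\begin{theorem}\label{one}
Let $\mu\ge0$, $\delta M$ and $\delta J$ satisfy (\ref{cond}), and let $R$ be sufficiently large. There are a time $T_0$ and a family of asymptotically flat data for (\ref{emw}) with the following properties.
\begin{enumerate}
\item For $r\le R$ the data are exactly those of the Kerr-Newman black hole $(M+\lambda\mu,J,Q)$. The neutrino field is the packet (A), supported in $r>R$.
\item For every $T\ge T_0$ and $R_1>M$ there are $d,\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and $T_0\le\tau\le T$, the exact solution has no weakly outer trapped surface in $\Sigma_\tau\cap\{M-d\le r\le R_1\}$.
\item For each such $\lambda$, property 2 holds for all sufficiently close solutions of the constraints, without any symmetry.
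\end{enumerate}
Conversely, for any smooth packet compactly supported in $r>R$ and completed by (C), the slice $\Sigma_\tau$ contains a trapped surface for small $\lambda>0$ whenever $\mu+M_{\rm abs}(\tau)>\Omega J_{\rm abs}(\tau)$.
\end{theorem}

The original horizons lie at $r=M+O(\sqrt\lambda)$, while $d$ is independent of $\lambda$. The region in property 2 therefore covers both of them and everything between them.

\subsection{Exactly overspun final states}
The loss of the apparent horizon does not by itself show that signals reach infinity. To obtain this we let $\mu>0$ and take the pulse (B), with $(1+\Omega)\eta<\mu$. We complete it by (C), using the parameters (\ref{final}), and evolve from $\Sigma'$ in both directions.

Near $r=M$ the slice $\Sigma'$ coincides with $\Sigma_T$. Hence (\ref{knexcess}) gives $\mathcal M(T)=\mu+\delta M-\Omega\,\delta J$, and (\ref{balance}) gives
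\begin{equation*}
\mathcal M(0)\ge\mu-(1+\Omega)\eta>0 .
\end{equation*}
By (D), $\Sigma_0$ contains a trapped surface $\mathcal S$ at $r=M+O(\lambda)$.

We now send a signal from any point of $\mathcal S$. Add $C\lambda$ times the future unit normal of $\Sigma_\tau$ to the background null field $\ell_+$ of the spheres of constant $r$. The metric differs from the background by $O(\lambda)$, so for a large constant $C$ this vector field is timelike in the exact metric. Along it $dr/d\tau=O(x^2+\lambda)$. Its integral curves from $\mathcal S$ therefore reach $\Sigma_T$ at $r=M+O(\lambda)$, which exceeds $r_*$.

By uniqueness, the future development of $\Sigma_T\cap\{r>r_*\}$ is a region of the Kerr-Newman spacetime (\ref{final}). In the rest of this argument $a,\Delta,W$ and $\mathcal A$ refer to that spacetime, where $\Delta=(r-M_{\rm fin})^2-\delta_{\rm fin}>0$. Let $\mathcal A_0=(r^2+a^2)^2-a^2\Delta$ and
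\begin{equation}
U=\tau-T-\int_{r_*}^r\frac{W+\sqrt{\mathcal A_0}}{\Delta}\,dr' .
\end{equation}
Since $\mathcal A_0\le\mathcal A$, (\ref{exp}) shows that $U$ does not decrease along future directed causal curves. A past directed causal curve from a point with $\tau\ge T$ and $U<0$ must therefore meet $\Sigma_T$ at $r>r_*$. Every such point belongs to the development.

We continue the signal along the outgoing principal null geodesic, which is tangent to $\Delta\partial_r+2X$. On it $d\tau/dr=(W+r^2+a^2)/\Delta$, so
\begin{equation*}
\frac{dU}{dr}=\frac{a^2}{r^2+a^2+\sqrt{\mathcal A_0}}\le\frac{a^2}{r^2+a^2}.
\end{equation*}
Thus $U$ increases by less than $\pi a/2$ along the whole ray. Its initial value tends to $-\infty$ as $\lambda\to0$, because $\int_{r_*}^M(r-M)^{-2}dr$ diverges. For small $\lambda$ the ray stays in the development and reaches future null infinity.

\begin{theorem}\label{two}
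Let $\mu>0$, $\delta M$ and $\delta J$ satisfy (\ref{cond}), and let $T>0$. There are $r_*<M$ and $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, the equations (\ref{emw}) have a solution with the following properties.
\begin{enumerate}
\item The slice $\Sigma_0$ contains a trapped surface $\mathcal S$ at $r=M+O(\lambda)$. Between $\Sigma_0$ and $\Sigma_T$, the field $\psi$ is the positive energy pulse (B), up to $O(\lambda)$ on compact sets.
\item On $\Sigma_T\cap\{r>r_*\}$ and in its future development the neutrino field vanishes. The solution there is exactly Kerr-Newman with the parameters (\ref{final}), and $\delta_{\rm fin}<0$.
\item Every point of $\mathcal S$ is joined to future null infinity by a causal curve. In particular, no event horizon encloses $\mathcal S$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with previous results}
In~\cite{d15,toth,d19,d21} the destruction of the horizon is inferred from the sign of (\ref{dfin}). T\'oth and D\"uzta\c{s} both observed that higher order terms should not reverse a first order effect at small amplitude~\cite{toth,d19}. That observation presupposes a solution of the coupled equations which settles to a Kerr-Newman state. Theorem~\ref{one} needs no assumption about the final state, and Theorem~\ref{two} constructs it.

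In~\cite{d21} the overspinning which remains at small amplitude is called non-generic, because $\delta_{\rm fin}$ is small and might be reversed by quantum effects. We find that no classical backreaction restores the apparent horizon in the time interval considered. The outcome is also generic in a precise sense, since it holds on an open set of initial data.

There is no conflict with~\cite{nqv,sw,fyy}. Under the NEC the integrand in (\ref{nullflux}) is nonnegative, so $\mathcal M$ cannot decrease. FYY use the Raychaudhuri equation and (\ref{L}) to show that one particular surface becomes trapped, and that it cannot be trapped in an assumed overspun final state. Criterion (D) allows fluxes of either sign and applies to dynamical slices. When $\mathcal M<0$ it excludes all closed surfaces in the region.

For a numerical example, take the black hole of~\cite{d19} with $M=1$, $a=0.6$ and $Q=0.8$. Then $P=1.36$ and $\Omega=15/34$. A packet with mean absorbed frequency $0.2\,m$ has $\delta J=5\,\delta M$. With the normalisation $\delta M=1$,
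\begin{equation}
\mu+\delta M-\Omega\,\delta J=\mu-\frac{41}{34}.
\end{equation}
For small $\lambda$, the apparent horizon is lost if the initial mass excess is below $41/34$ times the absorbed energy. Trapped surfaces remain if it is above that value. For $\mu=0$, (\ref{dfin}) gives $\delta_{\rm fin}=-3.28\lambda+O(\lambda^2)$, and by (\ref{leaves}) the smallest expansion of the leaves is approximately $1.77\lambda$. The example of~\cite{d19} corresponds to $\lambda=0.01$. We have not estimated $\lambda_0$, so we make no claim about that particular amplitude.

\section{Conclusions}
We have shown that classical neutrino fields overspin Kerr-Newman black holes when the backreaction is included exactly. This holds near every extremal black hole with $J\ne0$, and for every positive absorbed energy which satisfies (\ref{cond}). A weak packet sent from a large distance removes the apparent horizon of an exact black hole. A suitable pulse leaves an exactly overspun exterior and exposes a trapped surface to infinity.

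The two theorems concern different solutions. Theorem~\ref{one} refers to the slices $\Sigma_\tau$ in an arbitrarily large but finite region, and does not determine the evolution for infinite time. Theorem~\ref{two} reaches null infinity, but its initial slice contains radiation near the black hole and is not exactly Kerr-Newman. We have not constructed a single solution with both an exact initial and an exact final state. As is usual in Wald type problems, the black hole is present from the start, so the data have an inner edge inside it. We do not describe a collapse from regular data.

Finally, the spinor field is classical. For a quantised field, spontaneous emission and the exclusion principle are expected to prevent the net absorption of the modes with $0<\omega<m\Omega$~\cite{hod}. Our results show that classical backreaction cannot take the place of such a quantum mechanism.

\begin{thebibliography}{99}
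\bibitem{pen65} R. Penrose, Phys. Rev. Lett. \textbf{14}, 57 (1965).
\bibitem{ccc} R. Penrose, Riv. Nuovo Cim. \textbf{1}, 252 (1969).
\bibitem{he} S.W. Hawking, G.F.R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), section 9.2.
\bibitem{wald74} R.M. Wald, Ann. Phys. \textbf{82}, 548 (1974).
\bibitem{hu} V.E. Hubeny, Phys. Rev. D \textbf{59}, 064013 (1999).
\bibitem{js} T. Jacobson, T.P. Sotiriou, Phys. Rev. Lett. \textbf{103}, 141101 (2009).
\bibitem{nqv} J. Nat\'ario, L. Queimada, R. Vicente, Class. Quantum Grav. \textbf{33}, 175002 (2016).
\bibitem{sw} J. Sorce, R.M. Wald, Phys. Rev. D \textbf{96}, 104014 (2017).
\bibitem{lwl} K.-P. Lu, P.-Y. Wu, H. L\"u, arXiv:2502.02639.
\bibitem{fyy} H. Furugori, D. Yoshida, K. Yoshimura, arXiv:2606.13592.
\bibitem{d15} K. D\"uzta\c{s}, Class. Quantum Grav. \textbf{32}, 075003 (2015).
\bibitem{toth} G.Zs. T\'oth, Class. Quantum Grav. \textbf{33}, 115012 (2016), arXiv:1509.02878.
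\bibitem{d19} K. D\"uzta\c{s}, \emph{Kerr-Newman black holes can be generically overspun}, arXiv:1904.05185.
\bibitem{d21} K. D\"uzta\c{s}, arXiv:2107.05345.
\bibitem{tres} L. Tresoldi, arXiv:2611.03708.
\bibitem{fr} L.H. Ford, T.A. Roman, Phys. Rev. D \textbf{41}, 3662 (1990).
\bibitem{khod} H. Khodabakhshi, arXiv:2612.20685.
\bibitem{ku} C. Kehle, R. Unger, arXiv:2211.15742.
\bibitem{chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983), chapter 10.
\bibitem{page} D.N. Page, Phys. Rev. D \textbf{14}, 1509 (1976).
\bibitem{rendall} A.D. Rendall, Proc. R. Soc. Lond. A \textbf{427}, 221 (1990).
\bibitem{cs} J. Corvino, R.M. Schoen, J. Differential Geom. \textbf{73}, 185 (2006).
\bibitem{cd} P.T. Chru\'sciel, E. Delay, M\'em. Soc. Math. Fr. \textbf{94} (2003).
\bibitem{czimek} S. Czimek, Ann. PDE \textbf{4}, 2 (2018).
\bibitem{ag} C. Amrouche, V. Girault, Czechoslovak Math. J. \textbf{44}, 109 (1994).
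\bibitem{bartnik} R. Bartnik, Commun. Pure Appl. Math. \textbf{39}, 661 (1986).
\bibitem{frr} H. Friedrich, A.D. Rendall, arXiv:gr-qc/0002074.
\bibitem{mn} O. M\"uller, N. Nowaczyk, arXiv:1504.01034, section 3.3.
\bibitem{ams} L. Andersson, M. Mars, W. Simon, Adv. Theor. Math. Phys. \textbf{12}, 853 (2008).
\bibitem{ms} M. Mars, J.M.M. Senovilla, Class. Quantum Grav. \textbf{20}, L293 (2003).
\bibitem{hod} S. Hod, Phys. Lett. B \textbf{668}, 346 (2008).
\end{thebibliography}

\end{document}
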